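\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\h}{\hbar}
\newcommand{\ot}{\otimes}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cR}{\check{\mathcal{R}}}
\newcommand{\bR}{\bar{\mathcal{R}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\kz}{\mathrm{KZ}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
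\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[The cyclotomic Kohno--Drinfeld theorem]{A short proof of the Kohno--Drinfeld theorem for cyclotomic KZ connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brochier identified the monodromy of the cyclotomic Knizhnik--Zamolodchikov connection with a representation of the type B braid group built from the universal $R$-matrix. We give a short proof of his theorem. On both sides, the loop around the origin satisfies the same cabling relation. This relation and a normalization determine the loop up to conjugation, because the linearized relation is a functional equation for polynomials which can be solved by substitution. We also recover the twist equivalence of the underlying quasi-reflection algebras.
\end{abstract}
\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}
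Let $\g$ be a complex simple Lie algebra and $V$ a finite dimensional $\g$-module. The braid group $B_n$ acts on $V^{\ot n}[[\h]]$ in two ways: through the monodromy of the Knizhnik--Zamolodchikov (KZ) equations, and through the universal $R$-matrix $\R$ of $U_\h(\g)$. Kohno and Drinfeld proved that the two actions are equivalent \cite{Ko,Dr2,Dr3}.

The cyclotomic KZ equations of Enriquez and Etingof \cite{EE,En} depend in addition on a finite order automorphism $\sigma$ of $\g$ and on a $\g^\sigma$-module $W$. Their monodromy is an action on $W\ot V^{\ot n}[[\h]]$ of the type B braid group $B_n^1$, which is generated by $B_n$ and by the loop $\tau$ of the first point around the origin. When $\g^\sigma$ is a Cartan subalgebra $\hh$, Brochier \cite{Br} extended the $R$-matrix action of $B_n$ to $B_n^1$ by
\[
\tau\longmapsto (\R^{1,2})^{-1}\cdots(\R^{1,n})^{-1}\,K^{1,2}\cdots K^{1,n}\,E^{0,1},
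\]
where $K$ and $E$ are explicit elements recalled in Section~\ref{sec:state}. His main result is the following.

\begin{thm}[Brochier]\label{thm:intro}
The monodromy representation of $B_n^1$ on $W\ot V^{\ot n}[[\h]]$ is equivalent to this algebraic representation.
\end{thm}

The purpose of this paper is to give a simpler proof. The proof in \cite{Br}, which is the only one we know of, starts from two earlier results. One is Drinfeld's twist, which gives the classical Kohno--Drinfeld theorem. The other is Enriquez's description of the cyclotomic monodromy by a quasi-reflection algebra (QRA). It then has two parts.
\begin{enumerate}
\item A second QRA is constructed over $U_\h(\g)$. Its dynamical twist $\Psi$ is obtained by inverting the quantum Shapovalov form in an Ore localization, with the help of the De Concini--Kac determinant formula and of the ABRR equation \cite{ABRR}.
\item The dynamical twists of the two QRAs are compared. This is a deformation problem in cohomological degree two. It is solved using Calaque's computation of the cohomology \cite{Ca} and the Etingof--Varchenko classification of dynamical $r$-matrices \cite{EV}, up to a shift in $\hh^*[[\h]]$ which is then shown to vanish.
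\end{enumerate}

We start from the same two results of Drinfeld and Enriquez, and we need neither of these two parts. Instead of $\Psi$ we study $T=\Psi E^{0,1}\Psi^{-1}$, which is the image of $\tau$ once $B_n$ is made to act by $R$-matrices. Moving two strands together around the origin is the same as moving them one after the other. Hence
\begin{equation}\label{eq:introcable}
T^{0,12,3}=\R^{2,1}\,T^{0,2,13}\,\R^{1,2}\,T^{0,1,23}.
\end{equation}
The element $(\R^{1,2})^{-1}K^{1,2}E^{0,1}$ satisfies the same relation, by a direct computation. We compare the two solutions order by order in $\h$. The first term of their difference is a polynomial $c$ on $\g^*\times\g^*$ such that
\[
c(x+y,z)=c(y,x+z)+c(x,sy+z),
\]
where $s$ is the transpose of $\sigma$. This is a cocycle condition in degree one. Two substitutions show that $c$ is the sum of a coboundary and of its restriction to $\hh^*\times\hh^*$ (Lemma~\ref{lem:cocycle}). The restriction is zero because the two solutions agree on tensor products of highest weight vectors.

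This proof occupies Sections~\ref{sec:loop}--\ref{sec:equiv}. Section~\ref{sec:twist} is not needed for Theorem~\ref{thm:intro}. There we deduce the existence of the algebraic QRA and its twist equivalence with the KZ one \cite[Theorems 5.3 and 7.1]{Br}. No result proved in \cite{Br} is used.

Several ingredients come from earlier work. The induction on the order in $\h$, with $U(\g)$ replaced by the coalgebra $S(\g)$, is Drinfeld's method \cite{Dr2}. The algebraic formula for $T$, and its relation with the ABRR equation, are due to Brochier. Relation \eqref{eq:introcable} is a form of the axiom for cylinder twists \cite{tDHO}, and of the defining relation of the affinization of a monoidal category \cite{MS,SSS}. Our contribution is the rigidity of its solutions (Theorem~\ref{thm:rigid}). Among related results, De Commer, Neshveyev, Tuset and Yamashita \cite{DNTY} treat involutions $\sigma$, again by classifying the elements $\Psi$. Etingof and Geer \cite{EG} use Verma modules to compute the monodromy of the trigonometric KZ equations, for which $\tau$ acts trivially modulo $\h$.

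\subsection{Notation}
Fix a triangular decomposition $\g=\nn^-\oplus\hh\oplus\nn^+$ and put $\mm=\nn^-\oplus\nn^+$. We write $\beta\geq0$ if $\beta$ is a sum of positive roots, possibly empty. Normalize the invariant form so that short roots have squared length $2$. Let $t\in S^2(\g)^\g$ be twice its inverse; another nonzero choice of $t$ only rescales $\h$. Let $t_\hh$ be the component of $t$ in $\hh\ot\hh$, and $C_\hh\in U(\hh)$ the image of $t_\hh$ under multiplication.

Let $H$ be the maximal torus with Lie algebra $\hh$ in the simply connected group of $\g$. Fix $N\geq2$ and $\sigma=\Ad(X)$, $X\in H$, such that $\sigma^N=\id$ and $\g^\sigma=\hh$. Thus $\sigma$ is the identity on $\hh$, and $1-\sigma$ is invertible on $\mm$.

The group $B_n^1$ has generators $\tau,\sigma_1,\dots,\sigma_{n-1}$. Its relations are the braid relations among the $\sigma_i$, together with $(\tau\sigma_1)^2=(\sigma_1\tau)^2$ and $\tau\sigma_i=\sigma_i\tau$ for $i\geq2$. We compute in the algebras
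\[
\A_n=\bigl(U(\hh)\ot U(\g)^{\ot n}\bigr)^{\hh}[[\h]]\ \subset\
\B_n=\bigl(U(\hh)\ot U(\g)^{\ot n}\bigr)[[\h]]\rtimes(\Z^n\rtimes S_n).
\]
The tensor factors, or legs, are numbered $0,1,\dots,n$, and $S_n$ permutes the last $n$ of them. The $i$th generator $\ts^{(i)}$ of $\Z^n$ acts by $\sigma^{(i)}$, that is, by $\sigma$ on leg $i$.

\section{Statement of the results}\label{sec:state}
In this section we define the two representations as morphisms $B_n^1\to\B_n^\times$, and state the theorem in this universal form.

\subsection{The algebraic representation}
Let $U_\h(\g)$ be the Drinfeld--Jimbo algebra with $q=e^\h$, in the conventions of \cite[Chapter 8]{CP}. Denote its coproduct by $\Delta_\h$, and that of $U(\g)$ by $\Delta_0$. A string of indices in a superscript stands for an iterated coproduct: for example $\R^{12,3}=(\Delta_\h\ot\id)(\R)$. The universal $R$-matrix satisfies
\begin{equation}\label{eq:QT}
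\R\,\Delta_\h(a)=\Delta_\h^{\mathrm{op}}(a)\,\R,\qquad
\R^{12,3}=\R^{1,3}\R^{2,3},\qquad \R^{1,23}=\R^{1,3}\R^{1,2}.
\end{equation}
It has the form
\begin{equation}\label{eq:Rform}
\R=K\bR,\qquad K=e^{\h t_\hh/2},\qquad \bR=1+\sum_{\gamma>0}\bR_\gamma,
\end{equation}
where $\bR_\gamma$ is divisible by $\h$ and has weights $\gamma$ and $-\gamma$ in its two legs. Let $\Phi_\kz$ be the KZ associator.

\begin{thm}[Drinfeld \cite{Dr1,Dr2,Dr3}]\label{thm:Dr}
There is an algebra isomorphism $U_\h(\g)\cong U(\g)[[\h]]$ which is the identity modulo $\h$ and on $\hh$, and an element $F\in1+\h\,U(\g)^{\ot2}[[\h]]$, such that under this isomorphism
\[
\Delta_\h=F\Delta_0(\cdot)F^{-1},\qquad \R=F^{2,1}e^{\h t/2}F^{-1},\qquad
F^{2,3}F^{1,23}\Phi_\kz=F^{1,2}F^{12,3}.
\]
The superscripts of $F$ refer to $\Delta_0$.
\end{thm}

We identify the two algebras from now on. The two coproducts agree on $\hh$, so $F$ is $\hh$-invariant. The identification preserves weights, so $\sigma$ becomes the automorphism of $U_\h(\g)$ which rescales the Chevalley generators by the same roots of unity as in $\g$. We extend both coproducts to $U(\g)[[\h]]\rtimes\Z$ by declaring the generator $\ts$ of $\Z$ to be grouplike. Put
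\[
E=e^{\h(t_\hh+\frac12\,1\ot C_\hh)}\,(1\ot\ts),\qquad \cR_i=(i,i+1)\,\R^{i,i+1}.
\]
Since $\hh$ is abelian and fixed by $\sigma$, we have
\begin{equation}\label{eq:E}
E^{0,12}=E^{0,1}E^{0,2}(K^{1,2})^2=E^{01,2}E^{0,1}.
\end{equation}
The algebraic representation is given by
\begin{equation}\label{eq:rhoalg}
\rho_\h(\tau)=(\R^{1,2})^{-1}\cdots(\R^{1,n})^{-1}\,K^{1,2}\cdots K^{1,n}\,E^{0,1},
\qquad \rho_\h(\sigma_i)=\cR_i.
\end{equation}
That these elements satisfy the relations of $B_n^1$ will follow from Theorem~\ref{thm:main}.

\subsection{The analytic representation}
Let $\zeta=e^{-2\pi\sqrt{-1}/N}$. The cyclotomic KZ system is
\begin{equation}\label{eq:KZ}
\frac{\partial u}{\partial z_i}=\frac{\h}{2\pi\sqrt{-1}}
\Biggl(\frac{N\bigl(t_\hh^{0,i}+\frac12C_\hh^{(i)}\bigr)}{z_i}
+\sum_{j\neq i}\ \sum_{a\in\Z/N\Z}\frac{\bigl((\sigma^a\ot\id)(t)\bigr)^{i,j}}{z_i-\zeta^az_j}\Biggr)u.
\end{equation}
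It is a flat connection on the set of $z\in(\C^\times)^n$ such that the $z_i^N$ are distinct. The quotient of this set by $(\Z/N\Z)^n\rtimes S_n$ has fundamental group $B_n^1$.

Take a real base point $0<z_1<\dots<z_n$. Then $\tau$ lifts to the path which turns $z_1$ counterclockwise by the angle $2\pi/N$, and $\sigma_i$ lifts to the counterclockwise exchange of $z_i$ and $z_{i+1}$. The connection is equivariant, and its monodromy $\rho_\kz:B_n^1\to\B_n^\times$ sends $\tau$ and $\sigma_i$ to the holonomies along these paths, multiplied on the left by $\ts^{(1)}$ and by $(i,i+1)$ respectively.

\begin{rmk}
The primitive root $\zeta$ is left implicit in \cite{Br}. Our choice is the one for which equivariance attaches $\ts$ to the counterclockwise rotation, as the formula for $E$ requires. Replacing $\zeta$ by $\zeta^{-1}$ in \eqref{eq:KZ} amounts to replacing $\sigma$ by $\sigma^{-1}$.
\end{rmk}

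\subsection{Equivalence of representations}
\begin{thm}\label{thm:main}
For every $n\geq1$ there is $M\in1+\h\A_n$ such that
\[
M\rho_\kz(b)M^{-1}=\rho_\h(b)\qquad\text{for }b=\tau,\sigma_1,\dots,\sigma_{n-1}.
\]
\end{thm}

Let $W$ be any finite dimensional $\hh$-module, and $V$ any finite dimensional $U(\g)\rtimes\Z$-module, for instance a $\g$-module on which $\ts$ acts by $X$. Then $\B_n$ acts on $W\ot V^{\ot n}[[\h]]$, and $M$ is an invertible intertwiner. So Theorem~\ref{thm:main} implies Theorem~\ref{thm:intro}. For $n=1$ both sides send $\tau$ to $E$, and we assume from now on that $n\geq2$.

\section{Loop elements and the algebraic representation}\label{sec:loop}
In this section we isolate the two properties of the image of $\tau$ which will characterize it, and we check them for $\rho_\h$. We use two commutation rules throughout.
\begin{itemize}
\item By $\hh$-invariance, an element of $\A_k$ commutes with $E^{0,1\dots k}$, and with every element whose first string of indices is $0\dots k$. Also, $E^{0,1}$ commutes with every element whose first string is $01$.
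\item By \eqref{eq:QT}, $\cR_i$ commutes with every element in which $i$ and $i+1$ are consecutive indices of one string.
\end{itemize}

For a dominant integral weight $\lambda$, let $V_\lambda$ be the simple $\g$-module with highest weight vector $v_\lambda$, and let $\ts$ act on it by $X$. The subspace of weight $\lambda+\mu$ in $V_\lambda\ot V_\mu$ is spanned by $v_\lambda\ot v_\mu$. Hence, for $Y$ in the algebra generated by $\A_2$ and $(\ts^{(1)})^{\pm1}$, we can write
\[
Y(1\ot v_\lambda\ot v_\mu)=\chi_{\lambda,\mu}(Y)\ot v_\lambda\ot v_\mu,
\qquad \chi_{\lambda,\mu}(Y)\in U(\hh)[[\h]].
\]
The map $\chi_{\lambda,\mu}$ is a morphism to a commutative algebra. In particular it is invariant under conjugation.

\begin{defi}\label{def:loop}
A \emph{loop element} is an element $T\in(1+\h\A_2)\,\ts^{(1)}$ which satisfies the cabling relation
\begin{equation}\label{eq:cable}
T^{0,12,3}=\cR_1\,T^{0,1,23}\,\cR_1\,T^{0,1,23}
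\end{equation}
and the normalization
\begin{equation}\label{eq:norm}
\chi_{\lambda,\mu}(T)=\chi_{\lambda,\mu}(E^{0,1})\quad\text{for all dominant integral }\lambda,\mu.
\end{equation}
We then put $\rho_T(\tau)=T^{0,1,2\dots n}$ and $\rho_T(\sigma_i)=\cR_i$.
\end{defi}

Moving the transpositions to one side turns \eqref{eq:cable} into \eqref{eq:introcable}.

\begin{prop}\label{prop:alg}
The element $T_\alg=(\R^{1,2})^{-1}K^{1,2}E^{0,1}=(\bR^{1,2})^{-1}E^{0,1}$ is a loop element, and $\rho_{T_\alg}=\rho_\h$.
\end{prop}
\begin{proof}
By \eqref{eq:QT} we have $\R^{1,2}T_\alg^{0,1,23}=(\R^{1,3})^{-1}K^{1,23}E^{0,1}$. Since $K^{2,13}E^{0,2}$ commutes with $\R^{1,3}$, the right hand side of \eqref{eq:introcable} equals
\begin{align*}
(\R^{2,3})^{-1}K^{2,13}E^{0,2}\,(\R^{1,3})^{-1}K^{1,23}E^{0,1}
&=(\R^{1,3}\R^{2,3})^{-1}K^{12,3}(K^{1,2})^2E^{0,1}E^{0,2}\\
&=(\R^{12,3})^{-1}K^{12,3}E^{0,12},
\end{align*}
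which is $T_\alg^{0,12,3}$. Each $\bR_\gamma$ with $\gamma>0$ kills $v_\lambda\ot v_\mu$, and this gives \eqref{eq:norm}. The last claim follows from $\R^{1,2\dots n}=\R^{1,n}\cdots\R^{1,2}$ and $K^{1,2\dots n}=K^{1,2}\cdots K^{1,n}$.
\end{proof}

\section{A loop element arising from the KZ equations}\label{sec:KZ}
We now show that $\rho_\kz$ also comes from a loop element. This is a formal consequence of the theorems of Drinfeld and Enriquez.

\subsection{Quasi-reflection algebras}
We need only the following case of Enriquez's notion \cite{En}.

\begin{defi}
A \emph{QRA structure} is an element $\Psi\in1+\h\A_2$ which satisfies the mixed pentagon and octagon equations
\begin{gather}
\Psi^{0,1,23}\,\Psi^{01,2,3}=\Psi^{0,12,3}\,\Psi^{0,1,2},\label{eq:pent}\\
E^{01,2}=\Psi^{-1}\,\R^{2,1}\,\Psi^{0,2,1}E^{0,2}(\Psi^{0,2,1})^{-1}\,\R^{1,2}\,\Psi.\label{eq:oct}
\end{gather}
We then put
\begin{equation}\label{eq:rhoPsi}
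\rho_\Psi(\tau)=E^{0,1},\qquad
\rho_\Psi(\sigma_i)=(\Psi^{0\dots i-1,i,i+1})^{-1}\,\cR_i\,\Psi^{0\dots i-1,i,i+1}.
\end{equation}
\end{defi}

These conditions say that $(U_\h(\hh),\Delta_\h,\Psi,E)$ is a QRA over $U_\h(\g)\rtimes\Z$.

\begin{prop}\label{prop:QRA}
If $\Psi$ is a QRA structure, then $T_\Psi=\Psi E^{0,1}\Psi^{-1}$ is a loop element, and $\rho_\Psi$ is conjugate to $\rho_{T_\Psi}$ by an element of $1+\h\A_n$.
\end{prop}
\begin{proof}
Write $T=T_\Psi$. It satisfies \eqref{eq:norm} because it is conjugate to $E^{0,1}$. Conjugate $E^{0,1}$ by each side of \eqref{eq:pent}. Since $\Psi^{01,2,3}$ commutes with $E^{0,1}$, we get
\begin{equation}\label{eq:key}
T^{0,1,23}=\Psi^{0,12,3}\,T^{0,1,2}\,(\Psi^{0,12,3})^{-1}.
\end{equation}
The octagon equation reads $\cR_1T\cR_1=\Psi E^{01,2}\Psi^{-1}$. By \eqref{eq:E}, it follows that
\[
\cR_1T\cR_1T=\Psi E^{0,12}\Psi^{-1}=E^{0,12}.
\]
Conjugate this identity by $\Psi^{0,12,3}$, which commutes with $\cR_1$. By \eqref{eq:key}, the result is \eqref{eq:cable}.

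Define $P_1=1$ and $P_k=\Psi^{0,1\dots k-1,k}P_{k-1}\in1+\h\A_k$. Applying iterated coproducts to leg $2$ of \eqref{eq:key}, we find by induction that $P_nE^{0,1}P_n^{-1}=T^{0,1,2\dots n}$.

Next, $P_{i+1}$ conjugates $\rho_\Psi(\sigma_i)$ to $\cR_i$. For $i=1$ this is clear. For $i\geq2$, equation \eqref{eq:pent} gives
\[
P_{i+1}=\Psi^{0,\,1\dots i-1,\,i\,i+1}\ \Psi^{0\dots i-1,i,i+1}\ P_{i-1}.
\]
The right factor commutes with $\rho_\Psi(\sigma_i)$, the middle factor conjugates it to $\cR_i$, and the left factor commutes with $\cR_i$. The remaining factors $\Psi^{0,1\dots k-1,k}$ of $P_n$, with $k\geq i+2$, also commute with $\cR_i$. So $P_n$ conjugates $\rho_\Psi$ to $\rho_T$.
\end{proof}

\subsection{The KZ equations}
Let $\Psi_\kz\in1+\h\A_2$ be the renormalized holonomy from $z_1=0$ to $z_1=1$ of \eqref{eq:KZ}, for $n=2$ and $z_2=1$. As for $F$, its superscripts refer to $\Delta_0$.

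\begin{thm}[Enriquez {\cite[\S2.2]{En}}; see also \cite{EE}]\label{thm:En}\leavevmode
\begin{enumerate}[(a)]
\item $\Psi_\kz^{0,1,23}\,\Psi_\kz^{01,2,3}=\Phi_\kz^{1,2,3}\,\Psi_\kz^{0,12,3}\,\Psi_\kz^{0,1,2}$.
\item Equation \eqref{eq:oct} holds with $(\Psi_\kz,e^{\h t/2})$ in place of $(\Psi,\R)$.
\item Up to conjugation by an element of $1+\h\A_n$, the morphism $\rho_\kz$ is given by \eqref{eq:rhoPsi} with $(\Psi_\kz,e^{\h t/2})$ in place of $(\Psi,\R)$.
\end{enumerate}
\end{thm}

In \cite{En} this is stated for the universal cyclotomic KZ system. The form above is obtained by lifting $(\Z/N\Z)^n$ to $\Z^n$ and specializing the generators used there as follows: $s_i\mapsto(\ts^{(i)})^{-1}$, and
\[
t_0^{0i}\mapsto\frac{\h N}{2\pi\sqrt{-1}}\bigl(t_\hh^{0,i}+\tfrac12C_\hh^{(i)}\bigr),\qquad
t(a)^{ij}\mapsto\frac{\h}{2\pi\sqrt{-1}}\bigl((\sigma^{-a}\ot\id)(t)\bigr)^{i,j}.
\]

\begin{cor}\label{cor:KZ}
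The element $\Psi=F^{1,2}\Psi_\kz$ is a QRA structure, and $\rho_\kz$ is conjugate to $\rho_\Psi$ by an element of $1+\h\A_n$.
\end{cor}
\begin{proof}
Since $\Delta_\h=F\Delta_0(\cdot)F^{-1}$, the two sides of \eqref{eq:pent} are
\[
F^{2,3}F^{1,23}\,\Psi_\kz^{0,1,23}\Psi_\kz^{01,2,3}
\qquad\text{and}\qquad
F^{1,2}F^{12,3}\,\Psi_\kz^{0,12,3}\Psi_\kz^{0,1,2}.
\]
They are equal by (a) and Theorem~\ref{thm:Dr}. Since $\R=F^{2,1}e^{\h t/2}F^{-1}$, all the factors $F$ cancel in \eqref{eq:oct} and in \eqref{eq:rhoPsi}. The other claims thus follow from (b) and (c).
\end{proof}

\section{Equivalence of representations}\label{sec:equiv}
In this section we show that there is only one loop element up to conjugation, and deduce Theorem~\ref{thm:main}.

\subsection{Gauge transformations}
For $G\in1+\h\A_1$ and a loop element $T$, put
\[
G\cdot T=G^{0,12}\,T\,(G^{0,12})^{-1}.
\]
This is again a loop element. Indeed, $T^{0,12,3}$ and $T^{0,1,23}$ are both conjugated by $G^{0,123}$, which commutes with $\cR_1$, and \eqref{eq:norm} is invariant under conjugation. In the same way,
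\begin{equation}\label{eq:gauge}
\rho_{G\cdot T}=G^{0,1\dots n}\,\rho_T\,(G^{0,1\dots n})^{-1}.
\end{equation}

\subsection{Classification of loop elements}
\begin{thm}\label{thm:rigid}
If $T$ and $T'$ are loop elements, then $T'=G\cdot T$ for some $G\in1+\h\A_1$.
\end{thm}

We first solve the linearized problem. In the next lemma the coproduct is $\Delta_0$.

\begin{lem}\label{lem:cocycle}
Suppose that $c\in(U(\hh)\ot U(\g)^{\ot2})^\hh$ satisfies
\begin{equation}\label{eq:lin}
c^{0,12,3}=c^{0,2,13}+\sigma^{(2)}(c^{0,1,23}).
\end{equation}
Then there are $g\in(U(\hh)\ot U(\g))^\hh$ and $\bar c\in U(\hh)^{\ot3}$ such that
\begin{equation}\label{eq:dec}
c=g^{0,12}-\sigma^{(1)}(g^{0,12})+\bar c.
\end{equation}
\end{lem}
\begin{proof}
Symmetrization $S(\g)\to U(\g)$ is an $H$-equivariant isomorphism of coalgebras which maps $S(\hh)$ onto $U(\hh)$. We may therefore regard $c$ as a polynomial map $\g^*\times\g^*\to U(\hh)$. The coproduct becomes addition of the variables, and $\sigma$ becomes substitution of its transpose $s:\g^*\to\g^*$. So \eqref{eq:lin} reads
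\[
c(x+y,z)=c(y,x+z)+c(x,sy+z).
\]
In terms of $f(y,p)=c(y,p-y)$, this is
\begin{equation}\label{eq:f}
f(x+y,p)=f(y,p)+f\bigl(x,\,p-(1-s)y\bigr).
\end{equation}

Write $p=p_\hh+p_\mm$ according to $\g^*=\hh^*\oplus\mm^*$. Let $L$ be the linear map equal to $0$ on $\hh^*$ and to $(1-s)^{-1}$ on $\mm^*$, so that $L(1-s)p=(1-s)Lp=p_\mm$. Define
\[
g(p)=f(Lp,p).
\]
This polynomial is $H$-invariant, because $c$ is invariant and $L$ commutes with $H$.

Given $y$ and $p$, put $p'=p-(1-s)y$. Then $Lp'+y=y_\hh+Lp$. Apply \eqref{eq:f} to each of these two sums:
\begin{align*}
f(Lp'+y,\,p)&=f(y,p)+g(p'),\\
f(y_\hh+Lp,\,p)&=g(p)+f(y_\hh,p_\hh).
\end{align*}
Hence $f(y,p)=g(p)-g(p')+f(y_\hh,p_\hh)$. With $p=y+z$, this becomes
\[
c(y,z)=g(y+z)-g(sy+z)+c(y_\hh,z_\hh),
\]
which is \eqref{eq:dec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By definition $T'\equiv T$ modulo $\h$. Suppose that $T'\equiv T$ modulo $\h^k$ for some $k\geq1$, and write
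\[
T'-T\equiv\h^k\,c\,\ts^{(1)}\pmod{\h^{k+1}},\qquad c\in(U(\hh)\ot U(\g)^{\ot2})^\hh.
\]
Subtract the relations \eqref{eq:introcable} for $T'$ and for $T$. Modulo $\h$ we have $\R\equiv1$, $\Delta_\h\equiv\Delta_0$ and $T\equiv\ts^{(1)}$. So the coefficient of $\h^k$ gives
\[
c^{0,12,3}\,\ts^{(1)}\ts^{(2)}=c^{0,2,13}\,\ts^{(2)}\ts^{(1)}+\ts^{(2)}\,c^{0,1,23}\,\ts^{(1)}.
\]
This is \eqref{eq:lin}, so $c$ has the form \eqref{eq:dec}.

By \eqref{eq:norm} we have $\chi_{\lambda,\mu}(c)=0$. Since $\sigma^{(1)}$ is conjugation by $\ts^{(1)}$, the map $\chi_{\lambda,\mu}$ also kills $g^{0,12}-\sigma^{(1)}(g^{0,12})$. Therefore $\chi_{\lambda,\mu}(\bar c)=0$. This says that the polynomial map $\bar c:\hh^*\times\hh^*\to U(\hh)$ vanishes on all pairs of dominant integral weights. These pairs are Zariski dense, so $\bar c=0$.

Put $G_k=1+\h^kg$. Then
\[
G_k\cdot T-T\equiv\h^k\bigl(g^{0,12}-\sigma^{(1)}(g^{0,12})\bigr)\ts^{(1)}\equiv T'-T\pmod{\h^{k+1}}.
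\]
Replace $T$ by $G_k\cdot T$ and continue. The products $G_k\cdots G_1$ converge $\h$-adically to the required element $G$.
\end{proof}

\subsection{Equivalence}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Psi=F^{1,2}\Psi_\kz$. By Corollary~\ref{cor:KZ} and Proposition~\ref{prop:QRA}, $T_\Psi$ is a loop element and $\rho_\kz$ is conjugate to $\rho_{T_\Psi}$. By Proposition~\ref{prop:alg}, $T_\alg$ is a loop element and $\rho_\h=\rho_{T_\alg}$. By Theorem~\ref{thm:rigid} and \eqref{eq:gauge}, $\rho_{T_\Psi}$ is conjugate to $\rho_{T_\alg}$. All the conjugating elements lie in $1+\h\A_n$.
\end{proof}

\section{Twist equivalence of quasi-reflection algebras}\label{sec:twist}
The proof of Theorem~\ref{thm:intro} is complete. In this section we show that Theorem~\ref{thm:rigid} also gives the corresponding statement for QRAs.

The twist of a QRA structure $\Psi$ by $G\in1+\h\A_1$ is
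\[
G\star\Psi=G^{0,12}\,\Psi\,(G^{0,1}G^{01,2})^{-1}.
\]
The elements $G^{0,1}$, $G^{01,2}$ and $E^{0,1}$ commute with each other, so $T_{G\star\Psi}=G\cdot T_\Psi$. The twist is again a QRA structure. Indeed, both sides of \eqref{eq:pent} are multiplied by $G^{0,123}$ on the left and by $(G^{0,1}G^{01,2}G^{012,3})^{-1}$ on the right. Equation \eqref{eq:oct} is equivalent to $(\cR_1T_\Psi)^2=E^{0,12}$, which is stable under conjugation by $G^{0,12}$. We obtain an action of the group $1+\h\A_1$ on QRA structures.

For $Y\in\A_2$, let $Y_\beta$ be its component of weight $\beta$ in leg $1$, hence of weight $-\beta$ in leg $2$. The condition $T_\Psi=T_\alg$ says that $\Psi$ solves Brochier's modified ABRR equation
\begin{equation}\label{eq:ABRR}
\bR^{1,2}\,Y=E^{0,1}\,Y\,(E^{0,1})^{-1}.
\end{equation}

\begin{thm}\label{thm:twist}
Equation \eqref{eq:ABRR} has a unique solution $J\in\A_2$ with $J_0=1$. It is a QRA structure, and every QRA structure is a twist of $J$. In particular, $J=G\star(F^{1,2}\Psi_\kz)$ for some $G\in1+\h\A_1$.
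\end{thm}

The solution $J$ is the element denoted $\Psi_{\h,\sigma}$ in \cite{Br}. Thus the twist $(F,G)$ carries the KZ QRA to the algebraic one. We need two lemmas. The first is the usual recursion of \cite{ABRR}, with attention to powers of $\h$.

\begin{lem}\label{lem:ABRR}
Let $Y\in\A_2$ solve \eqref{eq:ABRR}. Then $Y_\beta=0$ unless $\beta\geq0$. If $Y_0=0$, then $Y=0$.
\end{lem}
\begin{proof}
Put $h_\beta=(\id\ot\beta)(t_\hh)\in\hh$, and let $X^\beta$ be the value at $X$ of the character $\beta$. Conjugation by $E^{0,1}$ multiplies $Y_\beta$ on the right by
\[
\epsilon_\beta=X^\beta\exp\Bigl(\h\bigl(h_\beta^{(0)}+h_\beta^{(1)}+\tfrac12\beta(h_\beta)\bigr)\Bigr).
\]
For $\beta\neq0$, the $\h$-adic valuation of $\epsilon_\beta-1$ is at most $1$. Equation \eqref{eq:ABRR} reads
\begin{equation}\label{eq:rec}
Y_\beta(\epsilon_\beta-1)=\sum_{\gamma>0}\bR_\gamma^{1,2}\,Y_{\beta-\gamma}.
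\end{equation}
For the first claim let $S$ be the set of $\beta\not\geq0$ in the root lattice. For the second let $S$ be the whole root lattice. In both cases $S$ is stable under subtracting any $\gamma>0$.

Suppose that the $Y_\beta$ with $\beta\in S$ are not all zero, and let $v$ be their least valuation. It is attained by finitely many $\beta\in S$. Choose a minimal one; it is nonzero in both cases. Since $U(\hh)\ot U(\g)^{\ot2}$ has no zero divisors, the left side of \eqref{eq:rec} has valuation at most $v+1$. The right side has valuation at least $v+2$, a contradiction.
\end{proof}

\begin{lem}\label{lem:cartan}
Let $a\in U(\g)^\hh[[\h]]$. Suppose that $\Delta_\h(a)$ has only weights $\geq0$ in its first leg, or equivalently only weights $\leq0$ in its second leg. Then $a\in U(\hh)[[\h]]$.
\end{lem}
\begin{proof}
The hypothesis is unchanged if we subtract an element of $U(\hh)$ from $a$, or divide $a$ by $\h$ when possible. So it suffices to show that the constant term $a_0$ lies in $U(\hh)$. Since $\Delta_0(a_0)$ is symmetric, it has weight zero in each leg, and is therefore fixed by $\sigma\ot\id$. As a polynomial on $\g^*$, $a_0$ thus satisfies $a_0(sx+y)=a_0(x+y)$. It is invariant under translation by $(1-s)\g^*=\mm^*$, so it lies in $S(\hh)$.
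\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Uniqueness follows from Lemma~\ref{lem:ABRR}. QRA structures exist by Corollary~\ref{cor:KZ}. So it is enough to show that any QRA structure $\Psi$ has a twist which solves \eqref{eq:ABRR} and whose component of weight zero is $1$.

By Theorem~\ref{thm:rigid} we may assume that $T_\Psi=T_\alg$. Then $\Psi$ solves \eqref{eq:ABRR}, and $\Psi=\sum_{\beta\geq0}\Psi_\beta$ by Lemma~\ref{lem:ABRR}. Put $D=\Psi_0$.

In \eqref{eq:pent}, the three factors other than $\Psi^{0,12,3}$ have only weights $\geq0$ in leg $1$, and so do their inverses. The same therefore holds for $\Psi^{0,12,3}$, and for its component $D^{0,12,3}$ of weight zero in leg $3$. Likewise, the three factors other than $\Psi^{0,1,23}$ have only weights $\leq0$ in leg $3$, hence so do $\Psi^{0,1,23}$ and $D^{0,1,23}$. Applying Lemma~\ref{lem:cartan} to legs $1$ and $2$ of $D$, we get $D\in U(\hh)^{\ot3}[[\h]]$.

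All four factors of \eqref{eq:pent} have weights $\geq0$ in leg $1$ and $\leq0$ in leg $3$. Taking the component of weight zero in these two legs thus gives
\[
D^{0,1,23}D^{01,2,3}=D^{0,12,3}D^{0,1,2}.
\]
Apply the counit $\varepsilon$ to leg $0$ and renumber the other legs. With $G=(\varepsilon\ot\id\ot\id)(D)$, we obtain $G^{0,12}D=G^{01,2}G^{0,1}$. Since $G\in1+\h\,U(\hh)^{\ot2}[[\h]]$, this says that $(G\star\Psi)_0=1$. Finally $G^{0,12}$ commutes with $T_\alg$, so $G\star\Psi$ still solves \eqref{eq:ABRR}.
\end{proof}

\end{document}
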